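\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\NN}{\mathbb{N}^*}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bO}{\boldsymbol{\mathcal{O}}}

\begin{document}

\title[A short proof of Matsuki duality for ind-varieties]
{A short proof of Matsuki duality for ind-varieties of maximal generalized flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fresse and Penkov which carries Matsuki
duality over to the ind-varieties $\bG/\mathbf{B}$ of maximal generalized flags.
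The proof treats all classical types together and uses no classification of orbits.
As a first step, we compare two flag varieties in an exhaustion of $\bG/\mathbf{B}$.
Orthogonalization shows that Matsuki's special flags remain special in the larger
variety, and a Schur complement shows that distinct orbits remain distinct.
The theorem then follows by taking unions.
\end{abstract}

\keywords{Matsuki duality; classical ind-groups; generalized flags; Schur complement}
\subjclass[2020]{14L30; 14M15; 22E65}

\maketitle

\section{Introduction}
\label{S1}

In this paper we give a new proof of Matsuki duality for the homogeneous
ind-varieties $\bG/\mathbf{B}$, where $\bG$ is a classical ind-group and
$\mathbf{B}$ is a splitting Borel ind-subgroup. For a finite-dimensional complex
reductive group $G$, this duality \cite{M1,M2,MUV} pairs the orbits on $G/B$ of a
real form $G^0$ with those of the associated symmetric subgroup $K$, and it turns
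the closure order upside down.

Ind-varieties of generalized flags were introduced by Dimitrov and Penkov \cite{DP}.
Ignatyev, Penkov, and Wolf \cite{IPW} studied the orbits of the real forms of
$\mathrm{SL}(\infty)$ on them. They showed that distinct orbits do not merge along a
suitable exhaustion, arguing case by case and using, for unitary groups, Huang's
extension of Witt's theorem to flags \cite{Huang}. Fresse and Penkov \cite{FP} then
established the duality for maximal generalized flags in all classical types. They
later proved a similar non-merging statement for $\bG$-orbits on products of flag
ind-varieties \cite{FP2}.

The setting of the duality is the following; definitions are in Section \ref{S2}.
Let $(\bG,\bK,\bG^0)$ be a classical ind-group, a symmetric ind-subgroup, and the
associated real form, of any of the seven types of \cite{FP}. Let
$\bX=\bG/\mathbf{B}$ be an ind-variety of maximal generalized flags which are weakly
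compatible with the basis defining the triple, and isotropic in types B, C, D.
Write $G_n,K_n,G^0_n,X_n$ for the terms of the standard exhaustions and
$\Xi_n:X_n/K_n\to X_n/G^0_n$ for Matsuki duality on the flag variety $X_n$.

\begin{theorem}[{\cite[Theorem 1]{FP}}]
\label{T1}
\begin{itemize}
\item[\rm (a)] The natural maps $X_n/K_n\to\bX/\bK$ and $X_n/G^0_n\to\bX/\bG^0$ are
injective for all $n\geq1$.
\item[\rm (b)] The maps $\Xi_n$ extend to a bijection $\Xi:\bX/\bK\to\bX/\bG^0$, in
the sense that all the following squares commute:
\[
\xymatrix{
X_n/K_n \ar[d]_{\Xi_n} \ar[r] & \bX/\bK \ar[d]^{\Xi} \\
X_n/G^0_n \ar[r] & \bX/\bG^0.
}
\]
\item[\rm (c)] If $\bO$ is a $\bK$-orbit, then $\bO\cap\Xi(\bO)$ is exactly one orbit
of $\bK\cap\bG^0$.
\item[\rm (d)] Two $\bK$-orbits satisfy $\overline{\bO'}\subset\overline{\bO}$ if and
only if $\overline{\Xi(\bO)}\subset\overline{\Xi(\bO')}$. Moreover, $\bO$ is open
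(resp., closed) if and only if $\Xi(\bO)$ is closed (resp., open).
\end{itemize}
\end{theorem}

The proof in \cite{FP} classifies the orbits by involutions or signed involutions.
This is done separately for three families of types, first on $X_n$ and then on $\bX$.
The classification gives more information than Theorem \ref{T1}, and we neither use
nor reprove it.

Our one substantial input is Matsuki's finite-dimensional theorem, which defines
$\Xi_n$ and is also an input of \cite{FP}. It concerns one value of $n$ at a time, so
the task is to compare $X_n$ with $X_m$ for $m>n$. Two facts of linear algebra suffice.
First, $\Xi_n$ pairs the two orbits through a special flag, and a flag is special when
a fixed operator permutes its Gram--Schmidt lines. This property visibly persists in
$X_m$ (Proposition \ref{P1}), which leads to (b), (c), (d). Second, if an isometry
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of the larger space
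carries one flag of $X_n$ to another, then so does the isometry $a+b(z-d)^{-1}c$ of
the smaller space, for a suitable diagonal matrix $z$ (Proposition \ref{P2}). This
leads to (a). The formula is a version of the Liv\v{s}ic characteristic function, and
we borrow it from Neretin \cite{Neretin} and Olshanski \cite{Olshanski}.

\subsection*{Organization of the paper}
Section \ref{S2} fixes the setting and states Matsuki's theorem. The two facts above
are proved in Section \ref{S3}, and Theorem \ref{T1} is deduced in Section \ref{S4}.
Section \ref{S5} records two consequences of the proof.

We write $\NN=\{1,2,\ldots\}$ and $\langle\,\cdot\,\rangle$ for the complex linear
span. Ind-groups and ind-varieties are set in boldface.

\section{Notation and preliminary facts}
\label{S2}

\subsection{Classical ind-groups}
\label{S2.1}

Let $\mathbf{V}$ be a complex vector space with basis $E=(e_\ell)_{\ell\in\NN}$, and
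let $\mathrm{GL}(\infty)$ be the group of automorphisms of $\mathbf{V}$ fixing almost
all $e_\ell$. Let $\Phi=\mathrm{diag}(\epsilon_1,\epsilon_2,\ldots)$ with
$\epsilon_\ell=\pm1$. Let $\Omega$ be a block diagonal matrix which is either
symmetric, with blocks $(1)$ or
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, or skew, with blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The rule
$\Omega e_\ell=\pm e_{\ell^*}$ defines an involution $\ell\mapsto\ell^*$ of $\NN$. Put
\[
\omega(v,w)={}^tv\,\Omega w,\qquad \gamma(v)=\Omega\overline{v},\qquad
\phi(v,w)={}^t\overline{v}\,\Phi w,\qquad \delta(v)=\Phi v.
\]
The triples of \cite[\S2.1]{FP} are given by the table below. Each group consists of
all elements of $\mathrm{GL}(\infty)$ which preserve the forms and commute with the
operators listed for it.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}
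\hline
type & $\Omega$ & signs & $\bG$ & $\bK$ & $\bG^0$ \\
\hline
A1 / A2 & symmetric / skew & & none & $\omega$ & $\gamma$ \\
A3 & identity & arbitrary & none & $\delta$ & $\phi$ \\
BD1 / C2 & symmetric / skew & $\epsilon_{\ell^*}=\epsilon_\ell$
 & $\omega$ & $\omega,\delta$ & $\omega,\phi$ \\
D3 / C1 & symmetric / skew & $\epsilon_{\ell^*}=-\epsilon_\ell$
 & $\omega$ & $\omega,\delta$ & $\omega,\phi$ \\
\hline
\end{tabular}
\end{center}

\smallskip\noindent
We set $\bU=\bK\cap\bG^0$. We also set $J=\gamma$ in types A1, A2, and $J=\delta$ in
the other types.

\subsection{Ind-varieties of generalized flags}
\label{S2.2}

We follow \cite{DP}. Take a total order $\prec$ on $\NN$ and a basis $(v_\ell)$ of
$\mathbf{V}$ with $v_\ell=e_\ell$ for almost all $\ell$. The chains of the form
\[
\mathcal{F}=\big\{\langle v_k:k\prec\ell\rangle,\ \langle v_k:k\preceq\ell\rangle
\ :\ \ell\in\NN\big\}
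\]
are the \emph{maximal generalized flags weakly compatible with $E$}; if $(v_\ell)=E$,
then $\mathcal{F}$ is \emph{compatible with $E$}. In types B, C, D we require
$\mathcal{F}$ to be \emph{isotropic}: taking $\omega$-orthogonals must define an
involution of $\mathcal{F}$. We put $\bX=\bG\mathcal{F}=\bG/\mathbf{B}$, where
$\mathbf{B}$ is the stabilizer of $\mathcal{F}$.

Fix integers $N_1<N_2<\cdots$ such that each set $\{1,\ldots,N_n\}$ is stable under
$\ell\mapsto\ell^*$, and let $V_n=\langle e_1,\ldots,e_{N_n}\rangle$. We take $N_1$
large enough that $v_\ell\in V_1$ for $\ell\leq N_1$ and $v_\ell=e_\ell$ for
$\ell>N_1$. (When $(v_\ell)=E$ this is no restriction, and using all stable initial
segments gives the exhaustion of \cite[\S4.4]{FP}.) Let $\mathrm{GL}(V_n)$ act
trivially on the $e_\ell$ with $\ell>N_n$, and denote by $G_n,K_n,G_n^0,U_n$ its
intersections with $\bG,\bK,\bG^0,\bU$.

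Then $\bX$ is the increasing union of the sets $X_n=G_n\mathcal{F}$. Intersection with
$V_n$ identifies $X_n$ with the variety of complete flags of $V_n$ (isotropic ones in
types B, C, D). A subset of $\bX$ is closed when its intersection with every $X_n$ is
closed. We use the classical topology on $X_n$; for the Zariski topology see
Remark~\ref{R-Zariski}.

For $m>n$ we have $V_m=V_n\oplus W$, where $W=\langle e_\ell:N_n<\ell\leq N_m\rangle$.
This decomposition is $J$-stable and orthogonal for $\omega$ and $\phi$. Arrange
$1,\ldots,N_m$ in the order $\prec$. Among the first $i$ indices, let $r_i$ count those
which are at most $N_n$, and let $W_i$ be the span of the $e_\ell$ for the remaining
ones. The inclusion $X_n\subset X_m$ is then
\begin{equation}
\label{embedding}
(F_j)_{j=0}^{N_n}\longmapsto(F_{r_i}\oplus W_i)_{i=0}^{N_m}.
\end{equation}
Here $r_i$ takes all the values $0,\ldots,N_n$, and the $W_i$ run, with repetitions,
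through a complete flag of coordinate subspaces of $W$. Neither $r_i$ nor $W_i$ depends
on $(F_j)$.

\subsection{Finite-dimensional Matsuki duality}
\label{S2.3}

Fix $n$ and let $\mathfrak{g}=\mathrm{Lie}\,G_n$. Let $\theta$ be the linear involution
of $\mathfrak{g}$ with fixed algebra $\mathrm{Lie}\,K_n$, and $\sigma$ the conjugation
with fixed algebra $\mathrm{Lie}\,G^0_n$. Explicitly,
\[
(\theta\xi,\,\sigma\xi)=
\begin{cases}
(-\Omega^{-1}\,{}^t\xi\,\Omega,\ \Omega\,\overline{\xi}\,\Omega^{-1})
 & \text{in types A1, A2,}\\
(\Phi\,\xi\,\Phi,\ -\Phi\,{}^t\overline{\xi}\,\Phi) & \text{in the other types.}
\end{cases}
\]
Thus one of $\theta,\sigma$ is $\xi\mapsto J\xi J^{-1}$, and their product is the
compact conjugation $\tau:\xi\mapsto-{}^t\overline{\xi}$.

\begin{definition}[Matsuki]
A flag $x\in X_n$ is \emph{special} if its stabilizer
$\mathfrak{b}_x\subset\mathfrak{g}$ contains a Cartan subalgebra stable under $\theta$
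and $\sigma$. The special flags form a $U_n$-stable set, denoted by $S_n$.
\end{definition}

\begin{theorem}[Matsuki \cite{M1,M2}; see also \cite{MUV}]
\label{TM}
\begin{itemize}
\item[\rm (i)] The groups $K_n$ and $G^0_n$ have finitely many orbits on $X_n$, and
every orbit meets $S_n$.
\item[\rm (ii)] The rule $K_nx\mapsto G^0_nx$, for $x\in S_n$, is a well-defined
bijection. This is Matsuki duality $\Xi_n$.
\item[\rm (iii)] For $x\in S_n$ we have $K_nx\cap G^0_nx=U_nx$.
\item[\rm (iv)] For $x,y\in S_n$ we have
\[
y\in\overline{K_nx}\iff K_nx\cap G^0_ny\neq\emptyset\iff x\in\overline{G^0_ny}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{TM} is often stated for connected semisimple groups only. The version
above follows in the usual way. Drop the index $n$. The identity components
$K_e,G^0_e,U_e$ act on each component of $X$ through the adjoint group, so (i)--(iv)
hold for them. Polar decomposition gives $K=K_eU$ and $G^0=G^0_eU$. Hence $Kx$ and
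$G^0x$ are the finite unions of the orbits $K_eux$ and $G^0_eux$ ($u\in U$), and (i),
(ii), (iv) follow. If $x$ is special and $K_eux$ meets $G^0_eu'x$, then
$K_eu'x\subset\overline{K_eux}$ by (iv). These two $K_e$-orbits have the same
dimension, so they coincide. Thus $K_eux\cap G^0_eu'x=U_eux$, which gives (iii).
\end{remark}

\section{Comparison of orbits in the finite-dimensional case}
\label{S3}

Throughout this section $m>n$, and $X_n$ lies in $X_m$ as in (\ref{embedding}). We state
two propositions and prove them in Section \ref{S3.4}.

\subsection{Special flags}
\label{S3.1}

The \emph{lines} of a flag $x=(F_j)\in X_n$ are $L_1,\ldots,L_{N_n}$, where $L_j$ is the
orthogonal complement of $F_{j-1}$ in $F_j$ for the positive definite form
${}^t\overline{v}w$.

\begin{proposition}
\label{P1}
A flag is special if and only if $J$ permutes its lines. Consequently $S_n\subset S_m$.
\end{proposition}

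\subsection{Cancellation}
\label{S3.2}

In every row of the table, one of $\bK,\bG^0$ is defined by forms alone. Accordingly,
put $I_n=K_n$ in types A1, A2, and $I_n=G^0_n$ otherwise. Then $I_n$ is the full group
of isometries of $V_n$ for $\omega$, for $\phi$, or for both.

\begin{proposition}
\label{P2}
Two flags of $X_n$ which lie in one $I_m$-orbit lie in one $I_n$-orbit.
\end{proposition}

\subsection{Remarks}

\begin{remark}
A description of the special flags close to Proposition \ref{P1} appears in
\cite[\S3.4]{FP}, as a consequence of the classification of orbits. Here it is read off
from the definition.

The map
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto a-b(1+d)^{-1}c$ is
used in \cite{Neretin,Olshanski} to form projective limits of compact classical groups,
and our check that $h$ below is an isometry is the argument of \cite[\S3]{Olshanski}.
What we add is that the construction respects flags, and that the flags force $d$ to be
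triangular, so that a diagonal isometry $z$ with $z-d$ invertible always exists.
\end{remark}

\begin{remark}
As in \cite[\S2.1]{FP}, no condition on determinants is imposed on the groups. With such
a condition Theorem \ref{T1}\,(a) can fail: the two open
$\mathrm{SL}_2(\mathbb{R})$-orbits on $\mathbb{P}^1$ are exchanged by
$\mathrm{diag}(1,-1,-1)\in\mathrm{SL}_3(\mathbb{R})$.
\end{remark}

\subsection{Proofs}
\label{S3.4}

\begin{proof}[Proof of Proposition \ref{P1}]
Since $\tau$ is a compact conjugation, the Borel subalgebras $\mathfrak{b}_x$ and
$\tau\mathfrak{b}_x$ are opposite. Hence
$\mathfrak{t}=\mathfrak{b}_x\cap\tau\mathfrak{b}_x$ is the only $\tau$-stable Cartan
subalgebra in $\mathfrak{b}_x$, and $x$ is special if and only if
$J\mathfrak{t}J^{-1}=\mathfrak{t}$. Now $\mathfrak{t}$ consists of the elements of
$\mathfrak{g}$ which preserve every $F_j$ and its orthogonal complement, that is, every
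$L_j$. The $L_j$ are exactly the weight spaces of $\mathfrak{t}$ in $V_n$, because the
natural representations of $\mathfrak{gl}$, $\mathfrak{so}$, $\mathfrak{sp}$ have no
multiple weights. So $J$ normalizes $\mathfrak{t}$ if and only if it permutes the $L_j$.

By (\ref{embedding}), the lines of $x$ in $V_m$ are its lines in $V_n$ together with the
coordinate lines $\CC e_\ell\subset W$. As $J$ permutes the latter, $S_n\subset S_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $x=(F_j)$ and $y=(F'_j)$ be in $X_n$, and let $g\in I_m$ satisfy $gx=y$, that is,
\begin{equation}
\label{flags}
g(F_{r_i}\oplus W_i)=F'_{r_i}\oplus W_i\quad\text{for all $i$.}
\end{equation}
Write $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with respect to
$V_m=V_n\oplus W$. By (\ref{flags}) we have $cF_{r_i}\subset W_i$ and $dW_i\subset W_i$.
In particular $d$ is triangular in the basis $(e_\ell)$ of $W$ ordered by $\prec$. Let
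$d_\ell$ be its diagonal entries, and choose numbers $z_\ell$ with
\[
|z_\ell|=1,\qquad z_\ell z_{\ell^*}=1,\qquad z_\ell\neq d_\ell
\qquad(N_n<\ell\leq N_m).
\]
This is possible: if $\ell=\ell^*$, one of $\pm1$ will do, and for a pair
$\ell\neq\ell^*$ at most two points of the unit circle are excluded. Let
$z=\mathrm{diag}(z_\ell)\in\mathrm{GL}(W)$. By the first two conditions $z$ preserves
$\phi$ and $\omega$. By the third, the triangular operator $z-d$ is invertible; it maps
each $W_i$ onto itself. Set
\[
h=a+b(z-d)^{-1}c\in\mathrm{End}(V_n).
\]
For $v\in V_n$ and $w=(z-d)^{-1}cv$ we have $av+bw=hv$ and $cv+dw=zw$, so
\begin{equation}
\label{key}
g(v+w)=hv+zw.
\end{equation}

Let $\beta$ be one of the forms defining $I_m$. Applying (\ref{key}) to two such pairs
$(v,w)$, $(v',w')$ and using $\beta(V_n,W)=0$, we get
\[
\beta(v,v')+\beta(w,w')=\beta(hv,hv')+\beta(zw,zw').
\]
The second terms cancel. Hence $h$ preserves $\beta$. As $\beta$ is nondegenerate on
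$V_n$, the map $h$ is invertible, and so $h\in I_n$.

Finally, if $v\in F_{r_i}$, then $cv\in W_i$ and therefore $w\in W_i$. Now (\ref{flags})
and (\ref{key}) give $hv\in F'_{r_i}$. Thus $hx=y$.
\end{proof}

\section{Orbit duality in the infinite-dimensional case}
\label{S4}

\subsection{Orbit closures}

In a direct limit, the closure of a union can exceed the union of the closures. For part
(d) we need to know that this does not happen for orbits.

\begin{lemma}
\label{L1}
Let $\bH=\bigcup_m H_m$ be either $\bK=\bigcup_m K_m$ or $\bG^0=\bigcup_m G^0_m$. For
$x\in\bX$ we have $\overline{\bH x}=\bigcup_{m}\overline{H_mx}$, the union being over all
$m$ with $x\in X_m$. An $\bH$-orbit is open if and only if it lies in the closure of no
other orbit.
\end{lemma}

\subsection{Proofs}
\label{S4.2}

\begin{proof}[Proof of Lemma \ref{L1}]
By Theorem \ref{TM}\,(i), $X_n$ has only finitely many $H_n$-stable subsets. So any union
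of closed $H_n$-stable subsets of $X_n$ is closed. The increasing union
$Z=\bigcup_m\overline{H_mx}$ meets $X_n$ in such a union, namely that of the sets
$\overline{H_mx}\cap X_n$ with $m\geq n$. Hence $Z$ is closed. Since
$\bH x\subset Z\subset\overline{\bH x}$, we get $Z=\overline{\bH x}$; in particular orbit
closures are $\bH$-stable.

For the same reason any union of orbit closures is closed in $\bX$. If an orbit lies in
the closure of no other orbit, its complement is such a union, so the orbit is open. The
converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\bS=\bigcup_nS_n$. By Theorem \ref{TM}\,(i), every orbit of $\bK$ or $\bG^0$ meets
$\bS$. Let $x,y\in\bS$. By Proposition \ref{P1} both lie in $S_m$ for all large $m$, so
Theorem \ref{TM} applies to them in all these $X_m$.

(b) By Theorem \ref{TM}\,(ii),
\begin{align*}
\bK x=\bK y&\iff K_mx=K_my\ \text{ for $m\gg1$}\\
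&\iff G^0_mx=G^0_my\ \text{ for $m\gg1$}\iff\bG^0x=\bG^0y.
\end{align*}
Hence $\Xi(\bK x):=\bG^0x$, for $x\in\bS$, is a well-defined bijection. The $n$-th square
commutes because both paths send $K_nx$, for $x\in S_n$, to $\bG^0x$.

(a) By Proposition \ref{P2}, one of the two horizontal maps of the square is injective.
The vertical maps are bijective, so the other is injective too.

(c) The unions being increasing, Theorem \ref{TM}\,(iii) gives
\[
\bK x\cap\bG^0x=\bigcup_{m\gg1}(K_mx\cap G^0_mx)=\bigcup_{m\gg1}U_mx=\bU x.
\]

(d) By Lemma \ref{L1} and Theorem \ref{TM}\,(iv),
\begin{align*}
y\in\overline{\bK x}&\iff y\in\overline{K_mx}\ \text{ for $m\gg1$}\\
&\iff x\in\overline{G^0_my}\ \text{ for $m\gg1$}\iff x\in\overline{\bG^0y}.
\end{align*}
So $\Xi$ reverses the closure order. The closed orbits are the minimal ones for this
order, and by Lemma \ref{L1} the open orbits are the maximal ones. Hence $\Xi$ exchanges
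them.
\end{proof}

\begin{remark}
\label{R-Zariski}
For $\bH=\bK$, the proof of Lemma \ref{L1} is also valid in the Zariski ind-topology.
The Zariski and classical closures of $K_mx$ agree, so both ind-topologies give the same
$\bK$-orbit closures and the same open $\bK$-orbits. Part (d) therefore holds with
either topology on the side of $\bK$.
\end{remark}

\section{Corollaries}
\label{S5}

The proof shows that Matsuki's description of the orbit sets remains true in the limit.

\begin{corollary}
\label{C1}
The natural maps $\bS/\bU\to\bX/\bK$ and $\bS/\bU\to\bX/\bG^0$ are bijective.
\end{corollary}

\begin{proof}
We have seen that they are onto. If $x,y\in\bS$ have the same image under one map, they do
under both, and then $y\in\bK x\cap\bG^0x=\bU x$.
\end{proof}

This also explains, without parameters, why the orbit sets do not depend on
$\mathbf{B}$.

\begin{corollary}[{\cite[Corollary 1]{FP}}]
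Let $\mathcal{F}_1,\mathcal{F}_2$ be maximal generalized flags compatible with $E$,
isotropic in types B, C, D, and let $\bX_j=\bG\mathcal{F}_j$. Then
$\bX_1/\bK\cong\bX_2/\bK$ and $\bX_1/\bG^0\cong\bX_2/\bG^0$, compatibly with $\Xi$.
\end{corollary}

\begin{proof}
The unitary matrices in $G_n$ form a maximal compact subgroup, which is transitive on the
flag variety of $G_n$. So the unitary matrices $u\in\bG$ act transitively on $\bX_j$.
Those fixing $\mathcal{F}_j$ are the diagonal ones. Hence
$u\mathcal{F}_1\mapsto u\mathcal{F}_2$ is a $\bU$-equivariant bijection
$\bX_1\to\bX_2$. Both flags have the lines $\CC ue_\ell$, so by Proposition \ref{P1} one
is special if and only if the other is. Now apply Corollary \ref{C1}.
\end{proof}

\section*{Index of notation}

\begin{itemize}
\item[\S\ref{S2.1}:] $E$, $\Omega$, $\Phi$, $\ell^*$, $\omega$, $\gamma$, $\phi$,
$\delta$, $J$, $\bG$, $\bK$, $\bG^0$, $\bU$
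\item[\S\ref{S2.2}:] $\mathcal{F}$, $\bX$, $N_n$, $V_n$, $X_n$, $W$, $W_i$, $r_i$
\item[\S\ref{S2.3}:] $\theta$, $\sigma$, $\tau$, $S_n$, $\Xi_n$
\item[\S\ref{S3}:] $L_j$, $I_n$
\item[\S\ref{S4.2}:] $\bS$, $\Xi$
\end{itemize}

\end{document}
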